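\documentclass[english]{smfart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\let\hat=\widehat
\let\tilde=\widetilde
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Sl}{\operatorname{Sl}^{\mathrm{nb}}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\length}{length}

\title{A structure theorem for nearby slopes of holonomic $\mathcal{D}$-modules}
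\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Teyssier proved that the nearby slopes of a holonomic $\cD$-module are locally bounded. We compute the optimal bound. It is the largest of finitely many rational numbers attached to the generic points of the characteristic variety, and a quadratic polynomial attains it. We then describe the set of all nearby slopes around a point. It consists of every rational in a closed interval $[0,\rho']$, together with a finite set or a sequence decreasing to $\rho'$, whose denominators obey a sharp bound. The proofs rest on a semi-continuity theorem for the Newton polygons of microlocal Gauss-Manin systems.
\end{abstract}
\maketitle

Consider a holonomic $\cD$-module $\cM$ on a complex manifold $X$ of dimension $n$. Building on a letter of Deligne to Malgrange \cite{DMR}, Teyssier \cite{Tey} proposed to measure the irregularity of $\cM$ with twisted nearby cycles. Let $f$ be a germ of function vanishing at a point $x$. A rational $r\geq 0$ is a \textit{nearby slope} of $\cM$ for $f$ at $x$ if
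$$
\psi_f(\cM\otimes f^{+}N)_x\neq 0
$$
for some germ $N$ of meromorphic connection at $0\in\C$ with pure slope $r$. We write $\Sl_{f,x}(\cM)$ for the set of these numbers, and $\Sl(\cM)$ for the union\footnote{In \cite{Tey}, the function $f$ is defined on the whole of $X$. On an open subset of $\C^n$ this gives the same set, because polynomials suffice. See \ref{zero}.} over all $x$ and $f$.

The main theorem of \cite{Tey} says that every point has a neighbourhood $U$ for which $\Sl(\cM_{|U})$ is bounded. The bound comes out of a d\'evissage and of several resolutions, and it depends on these choices. It is explicit for a connection with good formal structure \cite[Th.~2]{Tey}. Further upper bounds for meromorphic connections were given by Teyssier \cite[\S 5]{TeyStokes} when $f$ is smooth, and by Hu and Teyssier \cite[\S 3]{HT} under a bound on the irregularity along a normal crossing divisor. This leaves the
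\begin{question}
What is the best bound for an arbitrary holonomic module, and which numbers below it are nearby slopes?
\end{question}

Our answer involves the characteristic variety $\Char\cM\subset T^{\ast}X$. Call $x$ a \textit{characteristic point} of $f$ if $df(x)\in\Char\cM$. At an isolated characteristic point, the positive nearby slopes for $f-f(x)$ are the slopes of a differential module of finite rank, see \ref{GM}. They thus form a finite multiset $S(f,x)$. We say that $f$ is \textit{Morse} at a smooth point $q$ of $\Char\cM$ if the graph of $df$ meets $\Char\cM$ transversally at $q$. Let $\Lambda$ be an irreducible component of $\Char\cM$, with multiplicity $m_\Lambda$ in the characteristic cycle. We show in \ref{generic} that there is a multiset $S_\Lambda$ such that $S(f,x)=S_\Lambda$ for almost every $q\in\Lambda$ and every $f$ which is Morse at $q$. Its elements are the \textit{generic slopes of $\cM$ along $\Lambda$}. Let $\rho_\Lambda$ be the largest one. Here and below, the maximum of the empty set is $0$. For $x\in X$, put
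\begin{align*}
\rho_x(\cM)&:=\max\{\rho_\Lambda \mid \Lambda\cap T^{\ast}_xX\neq\emptyset\},\\
\rho'_x(\cM)&:=\max\{\rho_\Lambda \mid \Lambda\cap T^{\ast}_xX\neq\emptyset \text{ and } \Lambda\neq T^{\ast}_xX\}.
\end{align*}
A module with discrete support has no nearby slope. In all other cases, the optimal bound is given by the
\begin{theorem}\label{thbound}
Let $x$ be a non isolated point of the support of $\cM$. For every small enough neighbourhood $U$ of $x$, we have
$$
\max \Sl(\cM_{|U})=\rho_x(\cM).
$$
In any system of coordinates, this maximum is attained by a polynomial of degree at most $2$. Moreover, for a given $f$, the elements of $\Sl_{f,x}(\cM)$ are at most $\max\{\rho_\Lambda\mid df(x)\in\Lambda\}$.
\end{theorem}
So no function, however degenerate, has larger nearby slopes than the generic Morse functions. The second invariant $\rho'_x(\cM)$ separates a dense part of $\Sl(\cM_{|U})$ from a discrete part.
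\begin{theorem}\label{thstructure}
Let $x$ and $U$ be as in theorem \ref{thbound}. Put $\rho=\rho_x(\cM)$ and $\rho'=\rho'_x(\cM)$, and let $m\geq 0$ be the multiplicity of $T^{\ast}_xX$ in the characteristic cycle of $\cM$. Then
$$
\Sl(\cM_{|U})=\big(\Q\cap[0,\rho']\big)\sqcup \Sigma,
$$
where $\Sigma\subset(\rho',\rho]$ does not depend on $U$, and where every $a/b\in\Sigma$ in lowest terms satisfies
$$
a-b\rho'\leq m\,\frac{\rho-\rho'}{1+\rho}.
$$
In particular, $\Sigma$ is either finite or a sequence decreasing to $\rho'$.
\end{theorem}
Both theorems extend to a bounded holonomic complex, by taking the sum of its cohomology modules. As an example, we prove in \ref{example} that on $\C^2$
$$
\Sl(\cE^{1/x_1x_2})=\big(\Q\cap[0,1]\big)\sqcup\Big\{2,\frac32,\frac43,\frac54,\dots\Big\}.
$$
Here the inequality of theorem \ref{thstructure} is an equality for every element of $\Sigma$, and it characterizes $\Sigma$. In general we only claim that it is a necessary condition.

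For connections with good formal structure, both invariants can be computed. It turns out that the bound of \cite[Th.~2]{Tey} is locally exact, provided that goodness is understood in the classical sense, which includes the condition on the differences of exponents.
\begin{theorem}\label{thgood}
Let $\cM\neq 0$ be a meromorphic connection with good formal structure along a normal crossing divisor. Let $r_1,\dots,r_k$ be its highest generic slopes along the branches of the divisor through $x$. Then $\rho_x(\cM)=r_1+\cdots+r_k$. We have $\rho'_x(\cM)=\rho_x(\cM)$ if $k<n$, and $\rho'_x(\cM)=\rho_x(\cM)-\min_i r_i$ if $k=n$.
\end{theorem}

The upper bounds in theorems \ref{thbound} and \ref{thstructure} come from an inequality between Newton polygons. For a finite multiset $S$ and for $c\geq 0$, put $\irr_c S:=\sum_{s\in S}(s-c)^{+}$, where $a^{+}=\max(a,0)$.
\begin{theorem}\label{thpolygon}
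Let $x$ be an isolated characteristic point of $f$, and let $(\Lambda\cdot df)_x$ be the intersection multiplicity at $df(x)$ of $\Lambda$ with the graph of $df$. For every $c\geq 0$, we have
$$
\irr_c S(f,x)\leq \sum_\Lambda (\Lambda\cdot df)_x\,\irr_c S_\Lambda .
$$
\end{theorem}
The fibre $T^{\ast}_xX$ meets every graph with multiplicity one. For $c=\rho'$, the right-hand side is therefore independent of $f$, and this is why $\Sigma$ is discrete.

The proofs go as follows. We show in \ref{reduction} that every positive nearby slope occurs at an isolated characteristic point of some function. It is then a slope of a microlocal Gauss-Manin system, which is a differential module over $\C((z))$. When the function is deformed into a Morse function, the exponents of this system take the form $\Phi=-\nu/z+\varphi$, where $\nu$ is a critical value and where $\varphi$ has a pole of order $<1$. The slopes are carried by $\varphi$. The usual semi-continuity of irregularity does not help, since it only sees the terms $\nu/z$. We remove these terms with the operator $1+z\partial_z$. To realize this operator as a connection, we construct in \ref{rescaling} a deformation which multiplies all exponents by $1+\epsilon$. The resolution of turning points is used only there, and only for a formal surface \cite{Ked1}\cite{Ked2}. The lower bounds are obtained by formal stationary phase.

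Several of these ideas have antecedents. That regularity is detected at the generic points of $\Char\cM$ is due to Kashiwara and Kawai \cite{KK}, and Honda \cite{Hon1}\cite{Hon2} extended their comparison theorems to Gevrey classes. Theorem \ref{thbound} is a statement of the same kind, but its proof does not use these works. Microlocal Gauss-Manin systems go back to Pham \cite{Pham}. Deformations which rescale the exponents were constructed by Mochizuki \cite{MocWild} with Stokes structures, and \ref{rescaling} is a formal variant. The count of lengths in \ref{proofsemi} is the classical semi-continuity argument with the lattices of G\'erard and Levelt \cite{GL}, see Deligne's letter to Katz in \cite{DMR} and \cite[A.1]{And}.

\section{Notations}

\subsection{}
In coordinates $(x_1,\dots,x_n)$, we write $\partial_i$ for $\partial/\partial x_i$ and $f_i$ for $\partial_i f$. We say that $f$ is \textit{finite at $x$} if no point of a punctured neighbourhood of $x$ is characteristic for $f$. Each component of $\Char\cM$ is the conormal variety of a closed analytic subset of $X$. We call it \textit{vertical} if this subset is a point.

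\subsection{}\label{graph}
Let $i:X\longrightarrow X\times\C$ be the graph of $f$, and let $t$ be the last coordinate. We have $i_+\cM=\bigoplus_j\partial_t^j\cM\delta$, with
$$
t(u\delta)=fu\delta,\qquad \partial_i(u\delta)=(\partial_iu)\delta-\partial_t(f_iu\delta).
$$
Put $P=i_+(\cM\otimes f^{+}N)=i_+\cM\otimes t^{+}N$, and let $(V_kP)_{k\in\mathbb Z}$ be its Kashiwara-Malgrange filtration \cite{MM}. The $V_kP$ are coherent over $V_0\cD$, and $V_{k-1}P=tV_kP$ for every $k$. Locally, $t\partial_t$ has a minimal polynomial on each graded piece, and these polynomials are pairwise coprime. By definition, $\psi_f(\cM\otimes f^{+}N)=V_0P/V_{-1}P$. This holonomic module is exact in $N$ and depends only on the formalization of $N$.

\subsection{}\label{exponents}
Let $k$ be a field of characteristic $0$ and let $H$ be a $k((z))$-differential module. By the Levelt-Turrittin theorem, $H$ becomes a sum $\bigoplus_\Phi\cE^{\Phi}\otimes\cR_\Phi$ over a finite extension of $k((z))$, where $\cE^\Phi$ is the connection $d+d\Phi$ and where $\cR_\Phi$ is regular. The $\Phi$ are the \textit{exponents} of $H$, and each is counted with the rank of $\cR_\Phi$. We write $\deg\Phi\in\Q_{\geq0}$ for the order of the pole of $\Phi$ in $z$. For $\kappa\geq0$, put
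$$
I_\kappa(H):=\sum_\Phi\big(\deg(\Phi+z\partial_z\Phi)-\kappa\big)^{+}.
$$
If $\Phi=-\nu/z+\varphi$ with $\nu$ independent of $z$ and $\deg\varphi<1$, then $\deg(\Phi+z\partial_z\Phi)=\deg\varphi$. A subset of $H$ is \textit{bounded} if it lies in a lattice.

\subsection{}\label{fourier}
On a $\C((z))$-differential module $H$, the operators $t:=z^2\nabla_z$ and $\partial_t:=z^{-1}$ satisfy $[\partial_t,t]=1$. If $H$ has pure slope $\theta\in(0,1)$ and rank $d$, they turn $H$ into a $\C((t))$-differential module of pure slope $\theta/(1-\theta)$ and rank $(1-\theta)d$, with the same bounded subsets. Every $\C((t))$-differential module of pure positive slope arises in this way. This is the local Fourier transform \cite{BE}\cite{Ari}.

\section{Preliminaries on nearby cycles and formal periods}

\subsection{Formal periods}
Let $f$ be a germ vanishing at $x$, and let $N$ be a $\C((t))$-differential module of pure slope $r>0$. A \textit{period of slope $r$} for $f$ at $x$ is a $\C$-linear map $\lambda:\cM_x\longrightarrow N$ such that for every $u\in\cM_x$ and every $i$,
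$$
\lambda(fu)=t\lambda(u),\qquad \lambda(\partial_iu)=\partial_t\lambda(f_iu),\qquad \lambda(\cO_xu)\text{ is bounded}.
$$
One may think of $\lambda(u)$ as the integral of $u\,dx/df$ on a cycle in $f=t$. If $\lambda$ is viewed as a map on $\Omega^n\otimes\cM_x$, the second condition reads $\lambda(\nabla\omega)=\partial_t\lambda(df\wedge\omega)$. So this notion does not depend on coordinates.

\begin{lemma}\label{periodslope}
If $f$ has a non zero period of slope $r$ at $x$, then $r\in\Sl_{f,x}(\cM)$.
\end{lemma}
\begin{proof}
Let $N'$ be a connection over $\C[t^{\pm1}]$ whose formalization is dual to $N$, and let $P$ be the stalk of $i_+\cM\otimes t^{+}N'$ at $(x,0)$. Define
$$
\mu:P\longrightarrow\C((t)),\qquad \mu(\partial_t^j(u\delta)\otimes e)=\langle\partial_t^j\lambda(u),e\rangle .
$$
This map is non zero. By \ref{graph}, it commutes with $t$ and $\partial_t$, and it kills $\partial_iP$ for $i=1,\dots,n$. For $v\in P$, the set $\mu(\cO_{X\times\C}v)$ is bounded, because $\cO_{X\times\C}\partial_t^j(u\delta)\subset\sum_{l\leq j}\partial_t^l(\cO_xu\delta)$. Every element of $V_0\cD$ is a finite sum of operators $\partial_x^\alpha(t\partial_t)^ja(x,t)$, and $V_0P$ is finitely generated. Hence $\mu(V_0P)$ is bounded. If the nearby cycles vanished at $x$, we would have $V_0P=tV_0P$, and so $P=V_0P$. Then $\mu(P)$ would be bounded, non zero and stable by $t^{-1}$, which is impossible.
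\end{proof}

\subsection{Formal stationary phase}\label{phase}
A \textit{weighted space} is a $\C$-vector space $V$ with an increasing exhaustive filtration, indexed by a discrete subgroup of $\Q$, for which $V$ is separated and complete. We write $w(v)$ for the weight of a vector. The weight of an operator is the least $a$ such that it raises weights by at most $a$. Its \textit{symbol} is the operator of degree $a$ that it induces on $\gr V$.

\begin{lemma}\label{lemmaphase}
Let $v_1,\dots,v_k$ be commuting operators of finite weight on $V$ whose symbols form a regular sequence on $\gr V$. Put $N=V/\sum v_iV$.
\begin{enumerate}
\item $N$ is a weighted space, and $\gr N$ is the quotient of $\gr V$ by the images of the symbols.
\item Let $t$ and $\partial_t$ be operators commuting with the $v_i$, of weights $-a$ and $b$, with $0<a<b$ and $[\partial_t,t]=1$. Suppose that their symbols are bijective on $\gr N$, and that the graded pieces of $N$ are finite dimensional. Then $N$ is a $\C((t))$-differential module of pure slope $b/a-1$, and its bounded subsets are those of bounded weight.
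\end{enumerate}
\end{lemma}
\begin{proof}
The symbol of $v_1$ is injective, so $v_1$ shifts the weight of every vector by the same amount. Hence $v_1V$ is closed, and $\gr(v_1V)$ is the image of the symbol. Induction on $k$ gives $(1)$. In $(2)$, a homogeneous basis of $\gr N$ over $\C[t^{\pm1}]$ is finite and lifts to a basis of $N$ over $\C((t))$. The weight is a norm on $N$ for which $t$ shifts all weights by $-a$, and $t\partial_t$ shifts all weights by $b-a>0$. So every slope equals $(b-a)/a$.
\end{proof}

We will produce periods in the following way. Let $g$ be a germ vanishing at $x$, and let $\mathcal A\subset\cD_x$ be a subalgebra containing $g$ and the $\partial_i$. Let $G$ be a weighted space on which $\mathcal A$ acts by operators of finite weight. Let $\lambda_0:\cM_x\longrightarrow G$ be an $\mathcal A$-linear map such that each $\lambda_0(\cO_xu)$ has bounded weight. Give a weight to a new variable $\sigma$, let $V$ be the completion of $G[\sigma]$, and put
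\begin{equation}\label{operators}
v_i=\partial_i-\sigma g_i,\qquad t=g-\partial_\sigma,\qquad \partial_t=\sigma .
\end{equation}
The $v_i$ commute with each other, with $t$ and with $\partial_t$, and $[\partial_t,t]=1$. If \ref{lemmaphase} applies to the non zero $v_i$, then the composite $\cM_x\longrightarrow G\longrightarrow N$ is a period for $g$.

\subsection{Reduction to isolated characteristic points}
\begin{proposition}\label{reduction}
Suppose that $X$ is open in $\C^n$, and let $r>0$ be an element of $\Sl_{f,x}(\cM)$. There are points $x'$ arbitrarily close to $x$, and polynomials $g$ with $g(x')=0$ and $dg(x')=df(x')$, such that $g$ is finite at $x'$ and has a non zero period of slope $r$ at $x'$.
\end{proposition}
\begin{proof}
In this proof, $x_0$ denotes the last coordinate of $X\times\C$. Choose a formally irreducible $N$ of slope $r$ such that $\mathcal N:=\psi_f(\cM\otimes f^{+}N)$ is non zero at $x$, and let $P$ be as in \ref{graph}. Let $x'$ be a general point of the support of $\mathcal N$. In suitable coordinates centred at $x'$, this support is $W=\{x_{d+1}=\cdots=x_n=0\}$, and $\mathcal N_{x'}$ is a sum of copies of
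$$
B=\C\{x_1,\dots,x_d\}[\partial_{d+1},\dots,\partial_n]\delta_W .
$$
The endomorphism $x_0\partial_0$ of $\mathcal N_{x'}$ is then a constant matrix. So $B$ is a quotient of $\mathcal N_{x'}$ on which $x_0\partial_0$ acts by a scalar $\alpha$. The generalized eigenspaces of $x_0\partial_0$ split each $V_kP/V_lP$ into its graded pieces. Passing to the limit, we get a non zero $\cD$-linear map
\begin{equation}\label{expansion}
P_{(x',0)}\longrightarrow\mathcal N_{x'}((x_0))\longrightarrow B((x_0))x_0^{\alpha}.
\end{equation}

We first bound the coefficients of this expansion. Let $\mathbf u$ be a column of generators of $V_0P$, with image $\sum_{k\geq0}\mathbf u_kx_0^{k+\alpha}$. There is an equation $b(x_0\partial_0)\mathbf u=x_0Q\mathbf u$, where $b$ is a non zero polynomial and $Q$ is a matrix over $V_0\cD$, say of order $\leq A$. It gives $b(k+\alpha)\mathbf u_k=\sum_{j<k}Q_{kj}\mathbf u_j$, where the $Q_{kj}$ are matrices over $\cD_X$ of order $\leq A$. So the degree of $\mathbf u_k$ in $\partial_{d+1},\dots,\partial_n$ is at most $Ak+O(1)$. Since $\mathbf u$ generates $P$, the same estimate holds for every element of $P_{(x',0)}$.

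The dual of the formalization of $N$ has rank one over some $\C((x_0^{1/p}))$. By adjunction, \eqref{expansion} thus gives a non zero $\cD$-linear map
$$
\lambda_0:(i_+\cM)_{(x',0)}\longrightarrow B((x_0^{1/p}))e,\qquad x_0\partial_0e=(\gamma x_0^{-r}+\cdots)e,\quad\gamma\neq0 .
$$
Take a rational $\beta>0$ with $\beta A<1$ and $2\beta<r$. Give $x_0$ the weight $-1$. For $i\geq1$, give $x_i$ the weight $-\beta$ and $\partial_i$ the weight $\beta$. By the estimate above, $\lambda_0$ takes its values in the completion $G$ of
$$
\C[x_0^{\pm1/p},x_1,\dots,x_d,\partial_{d+1},\dots,\partial_n]\,\delta_We .
$$
Holomorphic functions act on $G$ with weight $\leq0$.

Fix an integer $l\geq2$ with $(l-1)\beta>r+1$, and take any $h\in\fm_{x'}^l$. We apply \ref{phase} on $X\times\C$ to
$$
\tilde g=x_0(1+x_1^2+\cdots+x_d^2)+h,\qquad w(\sigma)=r+1 .
$$
The terms $\sigma h_i$ have negative weight. The symbols of $v_0,\dots,v_n$ are therefore
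$$
\gamma x_0^{-r-1}-\sigma,\qquad -2\sigma x_0x_i\quad(1\leq i\leq d),\qquad \partial_i\quad(i>d).
$$
They form a regular sequence with quotient $\C[x_0^{\pm1/p}]$. The symbols of $t$ and $\partial_t$ are $x_0$ and $\sigma$. So we obtain a period $\tilde\lambda$ of slope $r$ for $i_+\cM$ and $\tilde g$. The leading terms of the elements of the image of $\lambda_0$ span a non zero subspace of $\gr G$, which is stable by $x_i$ and $\partial_i$ for $i\geq1$. Applying $\partial_1,\dots,\partial_d$ and $x_{d+1},\dots,x_n$ repeatedly, we find a leading term of the form $x_0^{k/p}\delta_We$. Hence $\tilde\lambda\neq0$. By the formulas of \ref{graph}, the map $u\longmapsto\tilde\lambda(u\delta)$ is a period for $\cM$ and
\begin{equation}\label{newfunction}
g=f\cdot(1+x_1^2+\cdots+x_d^2)+h .
\end{equation}
It is non zero, because $\tilde\lambda(\partial_0^j(u\delta))=\partial_t^j\tilde\lambda((1+x_1^2+\cdots+x_d^2)^ju\delta)$. We have $g(x')=0$ and $dg(x')=df(x')$.

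It remains to choose $h$. Return to the original coordinates, translated to $x'$. We may take $g=g^0+g^1$, where $g^0$ is a fixed Taylor polynomial and where $g^1$ runs through the space $E$ of forms of degree $l$. At a point $\xi\neq x'$, the map $g^1\longmapsto dg^1(\xi)$ is surjective. Since $\dim\Char\cM=n$, the set
$$
Z=\{(\xi,g^1)\mid \xi\neq x',\ dg(\xi)\in\Char\cM\}
$$
has dimension at most $\dim E$. It is a difference of analytic sets, so $\overline Z\setminus Z$ has dimension $<\dim E$. For general $g^1$, the point $(x',g^1)$ is thus not in $\overline Z$, and $g$ is finite at $x'$.
\end{proof}

\subsection{The microlocal Gauss-Manin system}\label{GM}
Let $(\cM_k)$ be a good filtration of $\cM$ near $x$, and let $R=\bigoplus_kz^k\cM_k$ be its Rees module. Let $f$ be finite at $x$, with any value $f(x)$. Let $L(f,x)$ be the $z$-adic completion of
$$
R_x\big/\textstyle\sum_i(z\partial_i-f_i)R_x .
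$$
Its reduction modulo $z$ is the restriction of $\gr\cM_x$ to the graph of $df$, which is an $\cO_x$-module of finite length. So
$$
H(f,x):=L(f,x)[z^{-1}],\qquad z^2\nabla_z=z^2\partial_z+f,
$$
is a $\C((z))$-differential module. It is zero if $x$ is not characteristic. It does not depend on the good filtration, since two good filtrations are commensurable. It does not depend on the coordinates, since it is the completed cokernel of $z\nabla-df\wedge$ in top degree.

On $L(f,x)/zL(f,x)$, the operator $z^2\nabla_z-f(x)$ is nilpotent. So the exponents of $H(f,x)$ have the form $-f(x)/z+\varphi$ with $\deg\varphi<1$. Let $\Theta(f,x)$ be the multiset of the numbers $\deg\varphi$. By \ref{fourier}, the part of $H(f-f(x),x)$ with positive slopes is a $\C((t))$-differential module. We define $S(f,x)$ to be the multiset of its slopes, counted with the ranks over $\C((t))$. It is determined by $\Theta(f,x)$, and \ref{fourier} gives
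\begin{equation}\label{dictionary}
\irr_cS(f,x)=(1+c)\,I_{c/(1+c)}(H(f,x)),\qquad \sum_{s\in S(f,x)}(1+s)\leq\dim H(f,x).
\end{equation}
The vertices of a Newton polygon are integral. So an element $a/b$ of $S(f,x)$, written in lowest terms, has multiplicity at least $b$.

\begin{lemma}\label{isolated}
Suppose that $f$ is finite at $x$ and that $f(x)=0$. For $r>0$, there is an equivalence between
\begin{enumerate}
\item $r\in S(f,x)$,
\item $f$ has a non zero period of slope $r$ at $x$,
\item $r\in\Sl_{f,x}(\cM)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\cM_x\subset R_x[z^{-1}]\longrightarrow H(f,x)$ satisfies the three conditions defining a period, and its image spans $H(f,x)$. Projecting onto a slope component gives $(1)\Rightarrow(2)$.

Conversely, let $\lambda:\cM_x\longrightarrow N$ be a non zero period. Extend it to $\cM_x[z^{\pm1}]$ by letting $z$ act on $N$ as $\partial_t^{-1}$. The extension kills the $(z\partial_i-f_i)R_x$ and carries $z^2\partial_z+f$ to $t$. Since the filtration is good, $R_x$ is the sum of the $(z\partial_i-f_i)R_x$ and of a finitely generated $\cO_x[z]$-module. Hence $\lambda(R_x)$ is bounded, and $\lambda$ extends by continuity to a non zero morphism $H(f,x)\longrightarrow N$. This proves $(2)\Rightarrow(1)$.

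The implication $(2)\Rightarrow(3)$ is \ref{periodslope}. Assume $(3)$, and let $x'$ and $g$ be as in the proof of \ref{reduction}. By $(2)\Rightarrow(1)$ we have $H(g,x')\neq0$, so $df(x')=dg(x')$ lies in $\Char\cM$. This forces $x'=x$ for every general point $x'$ of the support of $\mathcal N$ close to $x$. Hence $d=0$, and \eqref{newfunction} with $h=0$ gives $(2)$.
\end{proof}

\section{Generic slopes}

\subsection{Families}\label{families}
Let $F(x,y)$ be holomorphic near the origin of $\C^n\times\C^e$, and write $F_y=F(\cdot,y)$. Suppose that $0$ is an isolated characteristic point of $F_0$. On a suitable product neighbourhood $X\times Y$, the set $\mathcal C$ of pairs $(x,y)$ with $dF_y(x)\in\Char\cM$ is finite over $Y$, and its fibre over $0$ is the origin.

Consider the Koszul complex of the operators $z\partial_i-\partial_iF$ on $\cO_{X\times Y}\otimes_{\cO_X}R/z^kR$. For $k=1$, its homology sheaves are coherent $\cO_{X\times Y}$-modules supported on $\mathcal C$. Direct image to $Y$ is exact on sheaves supported on $\mathcal C$. By induction on $k$, the direct images of the homology sheaves are $\cO_Y$-coherent. Let $K\subset Y$ be a closed polydisc around $0$, so that $\cO(K)$ is noetherian. Let $L_k$ be the module of sections over $K$ of the direct image of the cokernel. Then $L_k=L_{k+1}/z^kL_{k+1}$, and $L:=\varprojlim L_k$ is a finite $\cO(K)[[z]]$-module. The module $\mathbf H:=L[z^{-1}]$ carries the integrable connection $\nabla=d-d(F/z)$ in the variables $y$ and $z$. Cokernels commute with base change, so the fibre of $\mathbf H$ at an interior point $y$ of $K$ is
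$$
\mathbf H_y=\bigoplus_{(x,y)\in\mathcal C}H(F_y,x).
$$
By Nakayama's lemma, we can shrink $K$ so that $\mathbf H$ is generated by classes $[u]$ of sections $u$ of $\cM$.

Let $k'$ be a large enough finite extension of the fraction field of $\cO(K)$. Over some $k'((z^{1/p}))$, we have
\begin{equation}\label{blocks}
\mathbf H\simeq\bigoplus_\Phi\cE^\Phi\otimes\cR_\Phi .
\end{equation}
By integrability, the summands are stable by the $\nabla_{y_j}$, and $\cR_\Phi$ has a basis in which $z\nabla_z$ and the $\nabla_{y_j}$ have no pole along $z=0$, see \cite{Mal}. We call these summands the \textit{blocks}. These data involve only countably many elements of $k'$. So for $y^0$ outside a set of measure zero, they specialize to a decomposition over $\C[[y-y^0]]((z^{1/p}))$, and no non zero coefficient of an exponent vanishes at $y^0$. We call such a point \textit{general}. For general $y$, the union of the $\Theta(F_y,x)$ is the multiset of the numbers $\deg(\Phi+z\partial_z\Phi)$.

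\subsection{Morse functions}
\begin{proposition}\label{generic}
Let $\Lambda$ be a component of $\Char\cM$. There are a multiset $\Theta_\Lambda$ with at most $m_\Lambda$ elements and a subset $\Lambda^{\mathrm{gen}}\subset\Lambda$ of full measure such that $\Theta(g,x)=\Theta_\Lambda$ whenever $g$ is Morse at $dg(x)\in\Lambda^{\mathrm{gen}}$.
\end{proposition}
This defines $S_\Lambda$. From \eqref{dictionary}, we get
\begin{equation}\label{multiplicity}
\sum_{s\in S_\Lambda}(1+s)\leq m_\Lambda .
\end{equation}
\begin{proof}
Take a point of $\Lambda$ which is smooth on $\Char\cM$, and a function $f$ which is Morse there. A general quadratic polynomial with the required differential will do. Put $F=f+\sum y_ix_i$. Then $F_y$ has a single characteristic point $x(y)$, and $y\longmapsto dF_y(x(y))$ is a chart of $\Lambda$. The multiset $\Theta(F_y,x(y))$ is the same for all general $y$. It has at most $m_\Lambda$ elements, because $L_1$ has generic rank $m_\Lambda$. We will show that for general $y$, every function which is Morse at $dF_y(x(y))$ gives this same multiset. Two overlapping charts then give the same multiset, and the proposition follows since the smooth points of $\Char\cM$ on $\Lambda$ form a connected set.

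We can assume that the general point is $y=0$, and that $x(0)=0$ and $f(0)=0$. Put $q=df(0)$ and $\eta_i=z\partial_i-f_i$. Let $\fn$ be the ideal $(\eta,z)$ of the commutative ring $\C[\eta,z]$, and let $\fm$ be the two-sided ideal $(x,\eta,z)$ of the Rees ring of $\cD_0$. The ideal $\fm$ depends only on $q$. Write $R$ for the stalk at $0$ of the Rees module. Since $R/\fn R$ has finite length, $\fm^aR\subset\fn R$ for some $a$. From $[\eta_i,\fm^{k+1}]\subset z\fm^k$, we get $\fm^{k+1}\fn\subset\fn\fm^k$, and so $\fm^{j(a+1)}R\subset\fn^jR$ for every $j$. Hence the $\fm$-adic and $\fn$-adic completions of $R$ agree. Denote them by $\hat R$.

We have $L/(y,z)^kL=R/\fn^kR$, with $y_i$ acting as $\eta_i$. So $\hat R=L\otimes\C[[y,z]]$, and under this identification
$$
x_i=-z\nabla_{y_i},\qquad z^2\partial_z+f=z^2\nabla_z-\textstyle\sum y_ix_i .
$$
A function of $x$ acts on $\hat R$ as the limit of its Taylor polynomials. Let $g=f+h$ be another Morse function at $q$, with $h$ vanishing to order $2$. The comparison of topologies applies to $g$ as well. So $L(g,0)$ is the quotient of $\hat R$ by the images of the operators $v_i$ below, and its connection is induced by $T$:
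$$
v_i=y_i-h_i(x),\qquad T=z^2\nabla_z-\textstyle\sum y_ix_i+h(x).
$$
These operators respect the blocks of $\hat R[z^{\pm1/p}]$.

Consider a block, with its lattice $V=\C[[y,z^{1/p}]]^k$ and its exponent $-\nu(y)/z+\varphi$. Put $\theta=\deg\varphi$. Here $\nu(y)=F(x(y),y)$. The canonical $1$-form vanishes on $\Lambda$, so $\partial\nu/\partial y_i=x_i(y)$ and $\nu$ vanishes to order $2$ at $0$. The operators $x_i$, $v_i$ and $T$ preserve $V$. Suppose first that $\theta>0$. Give $z$ the weight $-1$ and each $y_i$ the weight $-\beta$, where $\beta$ is rational and
$$
(1-\theta)/2<\beta<\min(1/2,1-\theta).
$$
Up to terms of weight $\leq-1$, the operator $x_i$ is $x_i(y)-z\,\partial\varphi/\partial y_i-z\,\partial/\partial y_i$. The last two terms have weights at most $\theta-1$ and $\beta-1$, and both numbers are $<-\beta$. So the symbol of $v_i$ is the linear part of $y_i-h_i(x(y))$. These functions are the equations of the graph of $dg$, restricted to $\Lambda$. Since $g$ is Morse, their linear parts are independent. By \ref{lemmaphase}, the quotient $V/\sum v_iV$ is free of rank $k$ over $\C[[z^{1/p}]]$, and its filtration is the $z$-adic one.

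In $T$, the terms $\nu(y)$, $y_ix_i$ and $h(x)$ have weight $\leq-2\beta<\theta-1$. So the symbol of $T$ is that of $z^2\partial_z\varphi$, which is a non zero multiple of $z^{1-\theta}$. The quotient thus has pure slope $\theta$. If $\theta=0$, we argue in the same way with $1-1/p<2\beta<1$. Then $T$ has weight $\leq-2\beta$, so its matrix on the quotient is divisible by $z$, and the quotient is regular. Summing over the blocks gives $\Theta(g,0)=\Theta(f,0)$.
\end{proof}

\section{Proof of theorems \ref{thbound} and \ref{thpolygon}}

\subsection{Reduction to a semi-continuity statement}\label{proofbound}
Put $A=\C[[y,z]]$, where $y$ is now a single variable. The ring $A[z^{-1}]$ is principal, and it has no non zero proper ideal stable by $\partial_y$. So a finite $A[z^{-1}]$-module with connection has no torsion and is free. We postpone to \ref{rescaling} and \ref{proofsemi} the proof of the
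\begin{proposition}\label{semi}
Let $H$ be a finite $A[z^{-1}]$-module with an integrable connection. For every $\kappa\geq0$, we have
$$
I_\kappa(H/yH)\leq I_\kappa\big(H\otimes\C((y))((z))\big).
$$
\end{proposition}

We deduce theorem \ref{thpolygon}. Near $df(x)$, the map $\Char\cM\longrightarrow\C^n$ which sends a covector $\xi$ at $x'$ to $\xi-df(x')$ is finite. Its degree on $\Lambda$ is $(\Lambda\cdot df)_x$. The singular locus of $\Char\cM$, the ramification locus and the sets $\Lambda\setminus\Lambda^{\mathrm{gen}}$ have images of measure zero. By Fubini's theorem, there is a linear form $\ell$ with the following property. For almost every small $y\in\C$, the function $f+y\ell$ is Morse at each of its characteristic points near $x$, each of the corresponding covectors lies in some $\Lambda^{\mathrm{gen}}$, and exactly $(\Lambda\cdot df)_x$ of them lie on $\Lambda$. Let $\mathbf H$ be attached to $F=f+y\ell$ as in \ref{families}. Proposition \ref{semi}, applied to $\mathbf H\otimes A[z^{-1}]$, gives $I_\kappa(\mathbf H_0)\leq I_\kappa(\mathbf H_y)$ for general $y$. By \eqref{dictionary} and \ref{generic}, this is the inequality of theorem \ref{thpolygon}.

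We turn to theorem \ref{thbound}. Let $r>0$ be in $\Sl_{f,x}(\cM)$, and take $x'$ and $g$ as in \ref{reduction}. By \ref{isolated}, we have $r\in S(g,x')$. If $x'$ is close enough to $x$, every component through $dg(x')=df(x')$ passes through $df(x)$. For $c=\max\{\rho_\Lambda\mid df(x)\in\Lambda\}$, theorem \ref{thpolygon} gives $\irr_cS(g,x')=0$. Hence $r\leq c$, which is the last assertion of the theorem.

From now on, $U$ is a coordinate neighbourhood of $x$ such that every component meeting $T^{\ast}U$ meets $T^{\ast}_xX$. The bound just proved holds at every point of $U$, so $\Sl(\cM_{|U})\subset[0,\rho_x(\cM)]$. If $\Lambda$ meets $T^{\ast}_xX$, then $\Lambda^{\mathrm{gen}}$ meets $T^{\ast}U$. A quadratic polynomial which is Morse at a point of this intersection has all elements of $S_\Lambda$ as nearby slopes, by \ref{isolated}. This settles the case $\rho_x(\cM)>0$. The slope $0$ is treated in the next paragraph.

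\subsection{}\label{zero}
Suppose that the support of $\cM_{|U}$ is not discrete. Near a general point of a component $W$ of positive dimension, $\cM$ is the direct image of a trivial connection on $W$. If $f$ is an affine function which restricts to a coordinate on $W$ at this point, then $\psi_f\cM\neq0$. So $0\in\Sl(\cM_{|U})$, and theorem \ref{thbound} follows from \ref{semi}. Together with \ref{reduction} and \ref{periodslope}, this also shows that on an open subset of $\C^n$, every nearby slope is a nearby slope for a polynomial.

\subsection{Rescaling the exponents}\label{rescaling}
Let $H$ be as in \ref{semi}. We use the following consequence of Kedlaya's theorem \cite[8.1.3]{Ked2}, see also \cite[6.4.1]{Ked1}. There is a proper birational morphism $\pi:Z\longrightarrow\operatorname{Spec}A$, with $Z$ regular and $D=\pi^{-1}(z=0)$ a normal crossing divisor, such that for every closed point $s\in Z$,
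\begin{equation}\label{decomposition}
H\otimes\cO'_s\simeq\bigoplus_\Phi\cE^\Phi\otimes\cR_\Phi .
\end{equation}
Here $\cO'_s$ is obtained from the completed local ring $\hat\cO_s$ by adjoining roots of the local equations of the components of $D$. The $\Phi\in\cO'_s[z^{-1}]$ are distinct modulo $\cO'_s$, and each $\cR_\Phi$ has a lattice on which the connection is logarithmic. Since $Z$ is a regular surface, $\pi$ is a composite of blow-ups of points. So the components of $D$ are regular, and $\pi$ is an isomorphism away from $D$.

By the Levelt-Turrittin theorem, \eqref{decomposition} also holds when $s$ is the generic point of a component of $D$, with $\cO'_s$ the ring of integers of a finite Galois extension. We denote these generic points by $\eta$. In both cases, the projectors $e_\Phi$ and the classes of the $\Phi$ modulo $\cO'_s$ are unique. Averaging over the Galois group, we can choose the $\Phi$ so that
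$$
\Psi_s:=\sum_\Phi\Phi\,e_\Phi
$$
is an endomorphism of $H\otimes\hat\cO_s$.

Let $E_\eta\subset H\otimes\hat\cO_\eta$ be the Deligne-Malgrange lattice \cite{Mal}. It is the Galois invariant part of the sum of the logarithmic lattices of the $\cR_\Phi$ whose residues have eigenvalues with real part in $[0,1)$. It does not depend on $\cO'_\eta$, and its formation commutes with extensions of the residue field. These logarithmic lattices are stable by all horizontal endomorphisms.

Let $s$ be a closed point of the component $\overline{\{\eta\}}$, and let $K_{s,\eta}$ be the completion of the fraction field of $\hat\cO_s$ along this component. Over a finite extension of $K_{s,\eta}$, the decomposition at $s$ refines the decomposition at $\eta$, by uniqueness of the latter. On each piece, the two exponents differ by an element without pole. Hence, over $K_{s,\eta}$,
\begin{equation}\label{compatibility}
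\Psi_s-\Psi_\eta\text{ commutes with $\Psi_\eta$ and preserves the lattice generated by $E_\eta$.}
\end{equation}

Let $\epsilon$ be a new variable. Let $\tilde H\subset H[[\epsilon]]$ be the set of series $v$ such that, for every $\eta$, the coefficients of the powers of $\epsilon$ in $\exp(-\epsilon\Psi_\eta)v$ form a bounded subset of $H\otimes\hat\cO_\eta$.

\begin{lemma}\label{deformation}
The $A[[\epsilon]][z^{-1}]$-module $\tilde H$ is finite. If $s$ is a closed point or one of the $\eta$, then $\exp(-\epsilon\Psi_s)$ induces an isomorphism
$$
\tilde H\otimes_{A[[\epsilon]]}\hat\cO_s[[\epsilon]]\simeq H\otimes_A\hat\cO_s[[\epsilon]].
$$
\end{lemma}
\begin{proof}
For $k\geq1$, let $\mathcal F_k\subset\pi^{\ast}H[\epsilon]/\epsilon^k$ be the subsheaf of sections which lie in $\exp(\epsilon\Psi_\eta)E_\eta[\epsilon]/\epsilon^k$ at every $\eta$ of their domain. In a basis of $H$, these sections have poles of bounded order. So $\mathcal F_k$ is coherent. The sheaf $\mathcal F_1$ is reflexive, hence locally free.

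Let $s$ be a closed point. By flatness, $\mathcal F_k\otimes\hat\cO_s$ is defined by the same conditions, read over the fields $K_{s,\eta}$ for the components through $s$. By \eqref{compatibility}, we may replace $\Psi_\eta$ by $\Psi_s$ in these conditions. Therefore
$$
\mathcal F_k\otimes\hat\cO_s=\exp(\epsilon\Psi_s)\,(\mathcal F_1\otimes\hat\cO_s)[\epsilon]/\epsilon^k .
$$
The same formula holds at each $\eta$ by definition. It shows that $\mathcal F_k$ is locally free over $\cO_Z[\epsilon]/\epsilon^k$, and that $\mathcal F_{k+1}/\epsilon^k\mathcal F_{k+1}=\mathcal F_k$.

By Grothendieck's existence and comparison theorems \cite[5.1.4, 4.1.5]{EGA}, the $\mathcal F_k$ come from a vector bundle $\mathcal F$ on $Z\otimes_AA[[\epsilon]]$, and $\Gamma(\mathcal F)=\varprojlim\Gamma(\mathcal F_k)$ is finite over $A[[\epsilon]]$. There are finitely many $\eta$, so $\tilde H=\Gamma(\mathcal F)[z^{-1}]$. Since $\pi$ is an isomorphism away from $D$, the restriction of $\mathcal F$ to $z\neq0$ is the sheaf attached to $\tilde H$. The pull-back of $\mathcal F$ to $\hat\cO_s[[\epsilon]]$ is $\exp(\epsilon\Psi_s)(\mathcal F_1\otimes\hat\cO_s)[[\epsilon]]$. Inverting $z$ gives the isomorphism.
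\end{proof}

\subsection{Proof of \ref{semi}}\label{proofsemi}
Consider on $H[[\epsilon]]$ the operator
$$
\Delta=(1+\epsilon)\partial_\epsilon+z\nabla_z .
$$
It commutes with $y$. On the summand $\cE^\Phi\otimes\cR_\Phi$ of \eqref{decomposition}, we have
\begin{equation}\label{conjugate}
\exp(-\epsilon\Psi_s)\,\Delta\,\exp(\epsilon\Psi_s)=(1+\epsilon)(\Phi+z\partial_z\Phi)+(1+\epsilon)\partial_\epsilon+z\nabla_z^{\cR_\Phi}.
\end{equation}
Taking $s=\eta$, we see that $\Delta$ preserves $\tilde H$.

By continuity, we can assume that $\kappa$ is rational. Let $b$ be a denominator of $\kappa$, and let $B$ be the localization of $A[[\epsilon]][z^{1/b}]$ at the prime ideal $(y,z^{1/b})$. It is a regular local ring of dimension $2$, so $B[z^{-1}]$ is principal. The module $\tilde H\otimes B$ is finite and without torsion, hence free over $B[z^{-1}]$. Let $G_0$ be the $B$-span of a basis, and put
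$$
G_k=G_0+(z^\kappa\Delta)G_0+\cdots+(z^\kappa\Delta)^kG_0 .
$$
The same construction can be made over each of the discrete valuation rings $B/yB$ and $B_{(z^{1/b})}$. Let $\ell^{\,0}_k$ and $\ell^{\,1}_k$ be the lengths of the corresponding quotients by the initial lattice, normalized so that the valuation ring modulo $z$ has length $1$.

We claim that $\ell_k^{\,0}\leq\ell_k^{\,1}$. Choose $j$ with $G_k\subset z^{-j}G_0$, and put $Q=z^{-j}G_0/G_k$. The number
$$
\length(Q/yQ)-\length\ker(y:Q\longrightarrow Q)
$$
equals the length of $Q$ at $(z^{1/b})$. Indeed, both are additive on finite modules killed by a power of $z$, and they agree on $B/z^{1/b}B$ and on the residue field. After normalization, $Q/yQ$ has length $j\operatorname{rk}H-\ell_k^{\,0}$, and $Q$ has length $j\operatorname{rk}H-\ell_k^{\,1}$ at $(z^{1/b})$. The claim follows.

It remains to compute the limits of $\ell^{\,0}_k/k$ and $\ell^{\,1}_k/k$. Replacing the initial lattice by a multiple by a power of $z$ does not change the lengths. So these limits do not depend on the initial lattice. They are also unchanged by an extension of the valuation ring to which the derivation extends.

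For $\ell_k^{\,1}$, apply \ref{deformation} at the generic point $\eta$ of the strict transform of $z=0$, where $\hat\cO_\eta=\C((y))[[z]]$. Extend the scalars to a finite extension of $\C((y))((\epsilon))((z))$ containing $\cO'_\eta$. By \eqref{conjugate}, the module becomes a direct sum, and on each summand $\Delta$ is the scalar $(1+\epsilon)(\Phi+z\partial_z\Phi)$ plus an operator which preserves a lattice. Starting from this lattice, each application of $z^\kappa\Delta$ increases the pole order by exactly $(\deg(\Phi+z\partial_z\Phi)-\kappa)^{+}$. Hence $\ell_k^{\,1}/k$ tends to $I_\kappa(H\otimes\C((y))((z)))$.

For $\ell_k^{\,0}$, apply \ref{deformation} at the closed point $s$ of the strict transform of $y=0$. Reduction modulo $y$ factors through a local morphism $\hat\cO_s\longrightarrow\C[[z]]$, which extends to $\cO'_s\longrightarrow\C[[z^{1/p}]]$ for some $p$. Logarithmic connections pull back to logarithmic connections. So \eqref{decomposition} restricts to a Levelt-Turrittin decomposition of $H/yH$, possibly with repeated exponents. The same computation, over $\C((\epsilon))((z^{1/pb}))$, shows that $\ell_k^{\,0}/k$ tends to $I_\kappa(H/yH)$. This proves \ref{semi}, and with it theorems \ref{thbound} and \ref{thpolygon}.

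\section{Proof of theorem \ref{thstructure}}

\subsection{The discrete part}
Let $U$ be as in \ref{proofbound}. The only vertical component which can meet $T^{\ast}U$ is $T_x^{\ast}X$. Let $r=a/b>\rho'$ be a nearby slope of $\cM_{|U}$, written in lowest terms. By \ref{reduction} and \ref{isolated}, we have $r\in S(g,x')$ for some $x'\in U$ and some $g$ finite at $x'$. The multiplicity of $r$ is at least $b$, so
$$
0<a-b\rho'\leq\irr_{\rho'}S(g,x').
$$
Apply theorem \ref{thpolygon} with $c=\rho'$. Only $T_x^{\ast}X$ can contribute to the right-hand side. Hence $x'=x$, which shows that $\Sigma$ does not depend on $U$. Moreover $(T^{\ast}_xX\cdot dg)_x=1$. The function $s\longmapsto(s-\rho')^{+}/(1+s)$ is non decreasing, so \eqref{multiplicity} gives
$$
a-b\rho'\leq\irr_{\rho'}S_{T_x^{\ast}X}\leq m\,\frac{\rho-\rho'}{1+\rho}.
$$
The elements of $\Sigma$ at a given positive distance from $[0,\rho']$ thus have bounded denominators, and they are finite in number.

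\subsection{The dense part}
We know from \ref{proofbound} and \ref{zero} that $0$ and $\rho'$ are nearby slopes of $\cM_{|U}$. Theorem \ref{thstructure} now follows from the
\begin{proposition}
Let $\Lambda$ be a non vertical component meeting $T^{\ast}U$. Every rational in $(0,\rho_\Lambda)$ belongs to $\Sl(\cM_{|U})$.
\end{proposition}
\begin{proof}
We can assume $\rho_\Lambda>0$. Then $\Lambda$ is not the zero section, since a regular module has no positive nearby slope \cite[Th.~4]{Tey}. Let $W$ be the image of $\Lambda$ in $X$, of dimension $d\geq1$. Take a non zero $q\in\Lambda^{\mathrm{gen}}$ over a smooth point of $W\cap U$. Choose coordinates centred at this point such that $x_1,x_3,\dots,x_{d+1}$ are coordinates on $W$, such that $q=dx_2$, and such that $x_2$ restricts to $x_3^2+\cdots+x_{d+1}^2$ on $W$. Consider the one parameter family
$$
F=x_2+(x_1-y)^2 .
$$
The function $F_0$ is Morse at $q$. The characteristic point of $F_y$ is the point of $W$ with coordinates $(y,0,\dots,0)$, and $F_y$ vanishes there. So the exponents in \eqref{blocks} have degree $<1$. By \ref{semi}, one of them, say $\varphi$, has a degree $\theta$ with $\theta/(1-\theta)\geq\rho_\Lambda$.

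Some section $u_0$ of $\cM$ has a non zero component in the block of $\varphi$. Choose a general $y^0$ at which the leading coefficient of this component does not vanish. Translating $y$ and $x_1$ by $y^0$ leaves $F$ unchanged, so we can assume that $y^0=0$ and that the characteristic point is the origin. Projecting $[u]$ to the block gives a map
$$
\lambda_0:\cM_0\longrightarrow\C[[y]]((z^{1/p}))^k,
$$
where $\cM_0$ is the stalk at the origin. Each $\lambda_0(\cO_0u)$ has poles of bounded order.

From $\nabla=d-d(F/z)$ and $z[\partial_iu]=[(\partial_iF)u]$, we get
$$
\nabla_y[u]=2z^{-1}[(x_1-y)u]=[\partial_1u],\qquad \nabla_y^2[u]=4z^{-2}[(x_1-y)^2u]-2z^{-1}[u],
$$
and $z^2\nabla_z[u]=[Fu]$. Hence $\lambda_0$ is linear over $\mathcal A=\C[x_1,x_2]\langle\partial_1,\dots,\partial_n\rangle$, acting on the block by
\begin{gather*}
\partial_1=\nabla_y,\qquad\partial_2=z^{-1},\qquad\partial_i=0\quad(i>2),\\
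x_1=y+\frac z2\nabla_y,\qquad x_2=z^2\nabla_z-\frac{z^2}4\nabla_y^2-\frac z2 .
\end{gather*}
These operators do satisfy the relations of $\mathcal A$.

Let $a$ and $b$ be positive integers, and put $\beta=(1-\theta)/b$. Multiplying $a$ and $b$ by the same integer, we arrange that $b\geq2$ and $\beta\leq\theta$. Give $z$ the weight $-1$ and $y$ the weight $-\beta$, and let $G$ be the completion of the block. The operator $\nabla_y$ has weight at most $\theta$. So the symbol of $x_1$ is $y$, and the symbol of $x_2$ is $\gamma z^{1-\theta}$ with $\gamma\neq0$. We apply \ref{phase} to
$$
g=x_1^a(x_2-x_1^b),\qquad w(\sigma)=1+a\beta .
$$
The operator $\sigma g_1$ has weight $\theta+\beta>\theta$. The symbols of $v_2$ and $v_1$ are therefore
$$
z^{-1}-\sigma y^a\qquad\text{and}\qquad-\sigma y^{a-1}\big(a\gamma z^{1-\theta}-(a+b)y^b\big),
$$
and the other $v_i$ are zero. The first symbol makes $y$ invertible and eliminates $\sigma$. So the sequence is regular, and
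$$
\gr N=\Big(\C[y^{\pm1},z^{\pm1/p}]\big/\big(a\gamma z^{1-\theta}-(a+b)y^b\big)\Big)^k .
$$
On this space, the symbol of $t$ is $(b/a)y^{a+b}$ and the symbol of $\partial_t$ is $z^{-1}y^{-a}$. By \ref{lemmaphase}, we obtain a period for $g$ of slope
$$
\frac{1+a\beta}{(a+b)\beta}-1=\frac{b}{a+b}\cdot\frac{\theta}{1-\theta}.
$$
The leading term of $\lambda_0(u_0)$ is a power of $z$ times a non zero constant vector, and it survives in $\gr N$. So the period is non zero. Since $b/(a+b)$ is an arbitrary rational in $(0,1)$, we conclude with \ref{periodslope}.
\end{proof}

\section{The case of good formal structure}

\subsection{}
Let $\cM$ be as in theorem \ref{thgood}. We will need the
\begin{lemma}\label{monomial}
Suppose that $k\geq1$ and that $r_1,\dots,r_k$ are all positive. For all positive integers $a_1,\dots,a_k$, the number $s=\sum r_i/a_i$ is a nearby slope of $\cM$ at $x$.
\end{lemma}
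\begin{proof}
Write the divisor as $x_1\cdots x_k=0$, and put $x''=(x_{k+1},\dots,x_n)$. After adjoining $p$-th roots of $x_1,\dots,x_k$, the formalization $\hat\cM_x$ is a sum of blocks $\cE^\varphi\otimes\cR_\varphi$. The condition on the differences of exponents implies that the pole divisors of the $\varphi$ are totally ordered. Their multiplicities are the generic slopes along the branches \cite[I 2.4.3]{Sab}\cite[2.19]{MocStokes}. So one exponent has the form $\varphi=ux^{-r}$, where $u$ is a unit and $x^{r}=x_1^{r_1}\cdots x_k^{r_k}$. Multiplying $x_1$ by a unit, we can assume that $u(0,x'')$ is constant up to terms of order $3$. The Galois conjugates of $\varphi$ have the same form.

Give $x_i$ the weight $-1/a_i$ for $i\leq k$, and give the variables $x''$ the weight $-\beta$, where $\beta>0$ is small. Consider the sum of the blocks of the conjugates of $\varphi$. Give the weight $0$ to a basis of a Galois stable sum of logarithmic lattices of the corresponding $\cR_\varphi$. Let $G'$ be the completion, and let $G$ be its Galois invariant part. The projection $\cM_x\longrightarrow G$ is $\cD_x$-linear and has dense image. Put
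$$
g=(x_1^{a_1}+\cdots+x_k^{a_k})(1+x_{k+1}^2+\cdots+x_n^2),\qquad w(\sigma)=s+1 .
$$
On a block of $G'$ with $u(0)=\gamma$, the symbols of the $v_i$ in \eqref{operators} are
$$
-x_i^{-1}\big(\gamma r_ix^{-r}+\sigma a_ix_i^{a_i}\big)\quad(i\leq k),\qquad -2\sigma x_j(x_1^{a_1}+\cdots+x_k^{a_k})\quad(j>k).
$$
The first of them eliminates $\sigma$, and the next $k-1$ make each $x_i^{a_i}$ a non zero multiple of $x_1^{a_1}$. Then $\sigma\sum x_i^{a_i}=-\gamma sx^{-r}$ is invertible, and the remaining symbols eliminate $x''$. So \ref{lemmaphase} applies to $G'$, and the quotient $N'$ is non zero of pure slope $s$.

Taking Galois invariants is exact, so the quotient $N$ attached to $G$ is the invariant part of $N'$. The ring $\C[x_1^{\pm1/p},\dots,x_k^{\pm1/p}]$ is an \'etale Galois extension of its invariants, and it acts on $\gr N'$. By descent, $\gr N\neq0$. The map $\gr G'\longrightarrow\gr N'$ is onto, hence so is $\gr G\longrightarrow\gr N$. By density, the period $\cM_x\longrightarrow N$ is non zero, and \ref{periodslope} applies.
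\end{proof}

\subsection{Proof of theorem \ref{thgood}}
By \cite[Th.~2]{Tey}, the nearby slopes of $\cM$ near $x$ are at most $r_1+\cdots+r_k$. So $\rho_x(\cM)\leq r_1+\cdots+r_k$ by theorem \ref{thbound}. If some $r_i$ is positive, take a point close to $x$ which lies exactly on the branches with $r_i>0$. At this point, \ref{monomial} with all $a_i=1$ shows that $r_1+\cdots+r_k$ is a nearby slope. This gives the formula for $\rho_x(\cM)$. By definition, $\rho'_x(\cM)$ is the maximum of $\rho_{x'}(\cM)$ over the points $x'\neq x$ close to $x$. The formula for $\rho'_x(\cM)$ follows.

\subsection{An example}\label{example}
Take $\cM=\cE^{1/x_1x_2}$ on $\C^2$. By theorem \ref{thgood}, we have $\rho=2$ and $\rho'=1$ at the origin, and $\rho_x(\cM)\leq1$ elsewhere. The section $e^{1/x_1x_2}$ generates $\cM$, and it is killed by $x_1\partial_1-x_2\partial_2$ and by $x_1^2x_2\partial_1+1$. The principal symbols of these operators define a scheme of length $3$ at the generic point of $T^{\ast}_0\C^2$. So $m\leq3$, and theorem \ref{thstructure} gives $a-b\leq1$ for every $a/b\in\Sigma$. Conversely, \ref{monomial} with $(a_1,a_2)=(1,b)$ shows that $1+1/b\in\Sigma$ for every $b\geq1$. Hence $m=3$, and
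$$
\Sl(\cE^{1/x_1x_2})=\big(\Q\cap[0,1]\big)\sqcup\{1+1/b\mid b\geq1\}.
$$

\begin{thebibliography}{Moc11b}

\bibitem[And07]{And}
Y.~Andr\'e, \emph{Structure des connexions m\'eromorphes formelles de plusieurs variables et semi-continuit\'e de l'irr\'egularit\'e}, Invent. Math. \textbf{170} (2007).

\bibitem[Ari08]{Ari}
D.~Arinkin, \emph{Fourier transform and middle convolution for irregular $\cD$-modules}, arXiv:0808.0699.

\bibitem[BE04]{BE}
S.~Bloch and H.~Esnault, \emph{Local Fourier transforms and rigidity for $\cD$-modules}, Asian J. Math. \textbf{8} (2004).

\bibitem[DMR07]{DMR}
P.~Deligne, B.~Malgrange and J.-P.~Ramis, \emph{Singularit\'es irr\'eguli\`eres. Correspondance et documents}, Documents Math\'ematiques, vol.~5, Soc. Math. France, 2007.

\bibitem[GL73]{GL}
R.~G\'erard and A.~H.~M.~Levelt, \emph{Invariants mesurant l'irr\'egularit\'e en un point singulier des syst\`emes d'\'equations diff\'erentielles lin\'eaires}, Ann. Inst. Fourier \textbf{23} (1973).

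\bibitem[Gro61]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[Hon91]{Hon1}
N.~Honda, \emph{On the reconstruction theorem of holonomic modules in the Gevrey classes}, Publ. RIMS \textbf{27} (1991), 923--943.

\bibitem[Hon93]{Hon2}
N.~Honda, \emph{Regularity theorems for holonomic modules}, Proc. Japan Acad. Ser. A \textbf{69} (1993).

\bibitem[HT22]{HT}
H.~Hu and J.-B.~Teyssier, \emph{Cohomological boundedness for flat bundles on surfaces and applications}, arXiv:2204.14230.

\bibitem[KK81]{KK}
M.~Kashiwara and T.~Kawai, \emph{On holonomic systems of microdifferential equations III. Systems with regular singularities}, Publ. RIMS \textbf{17} (1981).

\bibitem[Ked10]{Ked1}
K.~S.~Kedlaya, \emph{Good formal structures for flat meromorphic connections, I: Surfaces}, Duke Math. J. \textbf{154} (2010).

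\bibitem[Ked11]{Ked2}
K.~S.~Kedlaya, \emph{Good formal structures for flat meromorphic connections, II: Excellent schemes}, J. Amer. Math. Soc. \textbf{24} (2011).

\bibitem[MM04]{MM}
Ph.~Maisonobe and Z.~Mebkhout, \emph{Le th\'eor\`eme de comparaison pour les cycles \'evanescents}, S\'eminaires et Congr\`es, vol.~8, Soc. Math. France, 2004.

\bibitem[Mal96]{Mal}
B.~Malgrange, \emph{Connexions m\'eromorphes II. Le r\'eseau canonique}, Invent. Math. \textbf{124} (1996).

\bibitem[Moc11a]{MocStokes}
T.~Mochizuki, \emph{The Stokes structure of a good meromorphic flat bundle}, J. Inst. Math. Jussieu \textbf{10} (2011).

\bibitem[Moc11b]{MocWild}
T.~Mochizuki, \emph{Wild harmonic bundles and wild pure twistor $D$-modules}, Ast\'erisque \textbf{340} (2011).

\bibitem[Pha79]{Pham}
F.~Pham, \emph{Singularit\'es des syst\`emes diff\'erentiels de Gauss-Manin}, Progress in Mathematics, vol.~2, Birkh\"auser, 1979.

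\bibitem[Sab00]{Sab}
C.~Sabbah, \emph{\'Equations diff\'erentielles \`a points singuliers irr\'eguliers et ph\'enom\`ene de Stokes en dimension 2}, Ast\'erisque \textbf{263} (2000).

\bibitem[Tey16]{Tey}
J.-B.~Teyssier, \emph{A boundedness theorem for nearby slopes of holonomic $\cD$-modules}, Compositio Math. \textbf{152} (2016). Theorem numbers refer to the version of March 2015, arXiv:1503.02205.

\bibitem[Tey18]{TeyStokes}
J.-B.~Teyssier, \emph{Moduli of Stokes torsors and singularities of differential equations}, arXiv:1802.00289.

\end{thebibliography}

\end{document}
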